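# Exactly time-periodic quantum states of trapped bosons at finite coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** The ladder states of bosons with contact interactions in a two-dimensional harmonic trap have energies $E_0+gE_1/4+O(g^2)$, with integer $E_0$ and $E_1$. Their superpositions are therefore periodic until times of order $1/g^2$. We prove that a static one-body term can remove the remainder completely, with the interaction left as it is. If $N$ bosons tunnel weakly into $N$ suitably tuned auxiliary layers, the whole infinite family has energies exactly $E_0+gE_1/4$ at finite $g$, and the periodicity lasts forever. The result holds for every bounded regularization of the contact interaction and for a broad class of pair potentials. For these potentials, it can be realized in an ordinary three-dimensional Bose gas by shaping only the axial trap. We also show that one auxiliary layer, tuned independently of $N$ and $g$, extends the periodicity to times of order $1/g^3$.

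## I. Introduction

Weak interactions split the degenerate levels of harmonically trapped bosons into a complicated fine structure. De Clerck and Evnin [1] identified equispaced ladders in this fine structure at the Lowest Landau Level (LLL), and connected them to the periodic mean-field solutions of [2]. Any superposition of ladder states has period $8\pi/g$, up to corrections that become important at times of order $1/g^2$.

The underlying wavefunctions go back to Bertsch and Papenbrock [3], and were shown to be first-order eigenstates in [4, 5]. Hussein and Vorov [6] proved that they minimize the interaction energy for a large class of forces. More recently, the classical energy inequality proposed in [1] was proved by Schwinte [7], the ladders were extended to Anti-de Sitter spacetimes [8], and their phase-space localization was studied in [9]. These treatments work at first order in the coupling. The restriction is a real one: we give an example in section V where the spacing becomes uneven at order $g^2$.

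In this article, we ask whether the periodicity can be made exact. The two obvious corrections run into difficulties. A small change of the pair interaction shifts the ladder, at leading order, by a linear function of angular momentum, which cannot repair uneven spacing. An anharmonic correction to the trap spoils the separation of the center of mass, on which all but finitely many ladder states rely.

Our solution rests on an arithmetic property. The energy released when a particle is removed from a ladder state determines the internal angular momentum of that state. An auxiliary level placed near one such energy therefore shifts one rung much more than the others, and it does so without disturbing the center of mass. With one level per rung, a fixed-point argument cancels the corrections of all orders at once.

Several ideas used here have precedents. Choi et al. [10] obtained almost perfect revivals in a spin chain by an optimized deformation, and Danner and Tyc [11] designed one-particle potentials with perfect revivals. Prescribing finitely many eigenvalues through a graph-like limit and a topological stability argument follows Colin de Verdière [12]. Control of three-body forces by coupling two layers or internal states was proposed by Petrov [13] and demonstrated in [14]. To our knowledge, the exactness of the ladders at finite coupling is new.

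We review the first-order ladder in section II and prove the main result in section III. Section IV treats scalar bosons in ordinary traps, and section V gives the construction that is independent of $N$. We conclude with a discussion.

## II. Weakly interacting bosons and their ladder states

### A. General setup

Consider $N\ge2$ bosons in the plane with the Hamiltonian

$$
H_0+g\sum_{i<j}V_{ij},\qquad H_0=\frac12\sum_i\left(-\nabla_i^2+|x_i|^2-2\right),\qquad g>0. \tag{1}
$$

If $M$ is the total angular momentum, then $H_0-M=2\sum_i\nu_i$, where $\nu_i=0,1,\dots$ is the Landau level of particle $i$.

By a *pair interaction* we mean a bounded self-adjoint operator that acts on the relative coordinate $r=(x_1-x_2)/\sqrt2$ and commutes with its rotations. Bounded radial potentials are examples. The contact interaction of [1] is formally

$$
2\pi\delta(x_1-x_2)=\sum_{n,n'\ge0}|n\rangle\langle n'|, \tag{2}
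$$

where $|n\rangle$ are the $s$-wave oscillator states of $r$. It must be regularized before one can discuss higher orders. Cutting off (2) at any $n,n'\le n_{\max}$ gives a pair interaction in our sense.

LLL wavefunctions are polynomials in the complex positions $z_i$, times a Gaussian that we suppress. The LLL projection of $V$ is $\sum_mV_mP_m$, where $P_m$ projects on states of the form $(z_1-z_2)^mf(z_1+z_2)$. Only even $m$ matter for bosons. We write

$$
h_N=\sum_{i<j}\sum_mV_mP_m^{ij}
$$

and assume throughout that

$$
\gamma\equiv\frac{V_0-V_2}{4}>0,\qquad V_m>V_0-2\gamma m\quad(m=4,6,\dots). \tag{3}
$$

This holds for every nonnegative potential with $V_2<V_0/2$. It also holds in the *contact case* $V_m=\delta_{m0}$, which includes every cutoff of (2). In that case $\gamma=1/4$, and $h_N$ is exactly the LLL Hamiltonian of [1].

### B. The ladder at first order

The material of this subsection is known [1, 3–6]. The center of mass is a decoupled oscillator, and its ground state corresponds to translation-invariant polynomials. Let $z_c$ be the mean of the $z_i$, and let $e_L$ be the elementary symmetric polynomial of degree $L$. Define the normalized states

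$$
\psi^N_L\propto e_L(z_1-z_c,\dots,z_N-z_c),\qquad L\in S_N\equiv\{0,2,3,\dots,N\}. \tag{4}
$$

These polynomials are nonzero, and $S_N$ has $N$ elements. We set $S_1=\{0\}$.

The relative angular momentum of a pair is $\ell_{ij}=\frac12(z_i-z_j)(\partial_i-\partial_j)$. On translation-invariant polynomials of degree $L$, one has $\sum_{i<j}\ell_{ij}=NL/2$. Hence, on the symmetric ones,

$$
h_N=\varepsilon^N_L+\sum_{i<j}\sum_{m=4,6,\dots}(V_m-V_0+2\gamma m)P^{ij}_m,\qquad
\varepsilon^N_L=V_0\binom N2-\gamma NL. \tag{5}
$$

The sum is nonnegative by (3). It annihilates $\psi^N_L$, which has degree at most two in each $z_i-z_j$. Its kernel contains nothing else, as shown in Appendix A. Thus $\varepsilon^N_L$ is the lowest eigenvalue of $h_N$ in this space, and it is simple.

Adding $m\ge0$ co-rotating center-of-mass quanta gives the normalized states $\psi_{L,m}\propto z_c^m\psi^N_L$. They have angular momentum $M=L+m$ and energies $L+m+g\varepsilon^N_L+O(g^2)$. These are the ladder states of [1], together with the rung $L=0$.

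## III. Exact ladders

Let each particle carry a layer index $a=0,\dots,K$. Layer $0$ holds the original gas, and the other layers are auxiliary. We consider

$$
H=H_0+\sum_ik_i+g\sum_{i<j}\mathcal V_{ij},\qquad
\mathcal V=\sum_{a,b}V^{ab}\otimes|ab\rangle\langle ab|,\qquad V^{00}=V. \tag{6}
$$

Here $k$ is a constant real symmetric tridiagonal matrix of layer energies and tunneling amplitudes. The other $V^{ab}=V^{ba}$ are given pair interactions, which may vanish. We regard $\psi_{L,m}$ as a state with all particles in layer $0$.

**Theorem 1.** *Fix $N\ge2$ and $V$ satisfying (3), and take $K=N$. There is $\eta>0$ such that the following holds whenever $\|V^{ab}\|\le\eta$ for $(a,b)\ne(0,0)$. For every sufficiently small $g>0$, one can choose $k$ so that $H$ has orthonormal eigenstates $\Psi_{L,m}$, for all $L\in S_N$ and $m\ge0$, with angular momentum $L+m$ and*

$$
H\Psi_{L,m}=\left(L+m+g\varepsilon^N_L\right)\Psi_{L,m},\qquad
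\|\Psi_{L,m}-\psi_{L,m}\|\le Cg^{1/2}. \tag{7}
$$

*The constant $C$ is independent of $g$ and $m$. The entries of $k$ obey $k_{00}=O(g^2)$ and $k_{01}=O(g^{3/2})$, and the rest are $O(g)$.*

The energies in (7) have no remainder. In the frame rotating at the trap frequency, every superposition of the $\Psi_{L,m}$ is periodic for all times, with period $2\pi/(\gamma Ng)$ up to an overall phase. In the contact case, it returns to itself exactly at $t=8\pi/g$. If $4/g$ is an integer, this also holds in the laboratory frame.

We prove Theorem 1 in three steps, and then draw two consequences. Since the center of mass separates in (6), it suffices to treat $m=0$. We work in the sector $\mathcal H_L$ with the center of mass in its ground state and angular momentum $L$.

### A. Removing one particle

Removing a particle from a ladder state leaves a combination of ladder states, as observed in [1]. To see this directly, let $z_c'$ be the mean of $z_2,\dots,z_N$ and put $y=z_1-z_c'$. Then

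$$
\prod_{i=1}^N(\zeta+z_i-z_c)=\Big(\zeta+\frac{N-1}{N}y\Big)\prod_{j=2}^N\Big(\zeta-\frac yN+z_j-z_c'\Big).
$$

Comparing powers of $\zeta$ gives

$$
\psi^N_L=\sum_{L'\in S_{N-1},\ L'\le L}c_{LL'}\,y^{L-L'}\,\psi^{N-1}_{L'}(z_2,\dots,z_N). \tag{8}
$$

The interaction $h_{N-1}$ among particles $2,\dots,N$ commutes with multiplication by $y$. The terms of (8) are therefore orthogonal eigenvectors of $h_{N-1}$. Let $w_{LL'}$ be $N$ times their squared norms, so that $\sum_{L'}w_{LL'}=N$. We obtain

$$
G_L(\omega)\equiv N\big\langle\psi^N_L,(\varepsilon^N_L-h_{N-1}-\omega)^{-1}\psi^N_L\big\rangle
=\sum_{L'}\frac{w_{LL'}}{\Delta_{LL'}-\omega}, \tag{9}
$$

with the removal energies

$$
\Delta_{LL'}=\varepsilon^N_L-\varepsilon^{N-1}_{L'}=(N-1)V_0-\gamma\big[N(L-L')+L'\big]. \tag{10}
$$

Since $0\le L'<N$, division with remainder recovers both $L'$ and $L-L'$ from the square bracket. Hence **the functions $G_L$ with different $L$ have no common pole**. For example, in the contact case with $N=3$, the removal energies are $\{2\}$, $\{\frac12,\frac32\}$ and $\{-\frac14,\frac34\}$ for $L=0,2,3$.

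For each $L$, choose a pole $\Delta_L$ of $G_L$ with weight $w_L>0$. Introduce one auxiliary energy for each $a\in S_N$,

$$
\omega_a=\Delta_a-\xi_a,\qquad \xi\le\xi_a\le2\xi,
$$

where $\xi>0$ is small. The matrix $A_{La}=G_L(\omega_a)$ equals $\operatorname{diag}(w_a/\xi_a)$ plus a matrix that stays bounded as $\xi\to0$. For small $\xi$, the $\omega_a$ are therefore distinct, $A$ is invertible, and

$$
\sigma^*\equiv A^{-1}(N,\dots,N)^T,\qquad \sigma^*_a=\frac{N\xi_a}{w_a}\big(1+O(\xi)\big)>0. \tag{11}
$$

We also require the nonresonance conditions

$$
\sum_an_a\omega_a+\lambda\ne\varepsilon^N_L\qquad(L\in S_N). \tag{12}
$$

Here $n_a\ge0$ are integers with $1\le n=\sum_an_a\le N$, and $\lambda$ is any eigenvalue of $h_{N-n}$ on symmetric polynomials of degree at most $N$, with $h_0=h_1=0$. These conditions exclude finitely many hyperplanes, so they can be met. We fix the $\omega_a$ from now on, independently of $g$.

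### B. The energy shifts

Take positive parameters $\sigma_a$, and write $|\sigma|=\sum_a\sigma_a$. There is a real symmetric tridiagonal matrix $J(\sigma)$ on layers $1,\dots,K$, with negative off-diagonal entries, whose eigenvalues are $\omega_a$ and whose normalized eigenvectors obey $\langle1|\omega_a\rangle=-(\sigma_a/|\sigma|)^{1/2}$. This is the standard reconstruction of a Jacobi matrix by Gram–Schmidt orthogonalization [15], and $J$ depends continuously on $\sigma$. Set

$$
k(\sigma)=gJ(\sigma)+g^{3/2}\,\mathsf t,\qquad
\mathsf t=-|\sigma|^{1/2}\big(|0\rangle\langle1|+|1\rangle\langle0|\big)
=\sum_a\sqrt{\sigma_a}\,\big(|0\rangle\langle\omega_a|+|\omega_a\rangle\langle0|\big). \tag{13}
$$

Below, $\sigma$ ranges over a compact subset of the positive orthant. The $O(\cdot)$ estimates are uniform on this set, and their constants may depend on it. The constants $C_0$ and $C_1$ will not depend on it.

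We first bound the effect of the higher Landau levels. Let $\Pi$ be the finite-rank projector on LLL states in $\mathcal H_L$. It commutes with $H_0+\sum_i k_i$, which is at least $L+c-O(g)$ on the range of $\Pi^\perp$, with $c=2$. Put $v=\binom N2\|\mathcal V\|$. The off-diagonal part of $H$ obeys

$$
2\,|\langle\Pi f,H\Pi^\perp f\rangle|\le2gv\,\|\Pi f\|\,\|\Pi^\perp f\|
\le C_0g^2\|\Pi f\|^2+\frac c2\|\Pi^\perp f\|^2,\qquad C_0=\frac{2v^2}{c}.
$$

Thus $H\ge(\Pi H\Pi-C_0g^2)\oplus(L+c/2-O(g))$. The spectrum of $\Pi H\Pi$ lies within $O(g)$ of $L$. For small $g$, the min-max principle then gives

$$
0\le E_j(\Pi H\Pi)-E_j(H)\le C_0g^2,\qquad j\le\operatorname{rank}\Pi, \tag{14}
$$

where $E_j$ denotes the $j$-th eigenvalue. This bound includes all orders of Landau level mixing.

It remains to study the finite matrix

$$
g^{-1}(\Pi H\Pi-L)=h_*+X+g^{1/2}T. \tag{15}
$$

Here $h_*$ is the sum of $\sum_iJ_i$ and the projected interaction within layer $0$. The operator $X$ contains the other interactions, and $T=\sum_i\mathsf t_i$. Abbreviate $\psi=\psi^N_L$ and $\varepsilon=\varepsilon^N_L$.

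The operator $h_*$ conserves the occupation numbers of the levels $|\omega_a\rangle$, and its spectrum is independent of $\sigma$. By (5) and (12), $\varepsilon$ is a simple eigenvalue of $h_*$. Let $d>0$ be a lower bound on its distance from the other eigenvalues, valid for all $L\in S_N$.

We have $X\psi=0$ and $\|X\|\le\binom N2\eta$. If $\binom N2\eta\le d/2$, then $\varepsilon$ remains a simple eigenvalue of $h_*+X$, isolated by at least $d/2$. Its index $j$ in the ordered spectrum is independent of $\sigma$. Since $\langle\psi,T\psi\rangle=0$, the $j$-th eigenvalue of (15) is

$$
\varepsilon+g\,\big\langle T\psi,(\varepsilon-h_*-X)^{-1}T\psi\big\rangle+O(g^{3/2}), \tag{16}
$$

with the inverse taken on $\psi^\perp$. For later use, note that (16) is unchanged if we add to (15) a Hermitian matrix $\rho$ with

$$
\|\rho\|=O(g),\qquad\langle\psi,\rho\psi\rangle=O(g^{3/2}). \tag{17}
$$

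The vector $T\psi$ is an orthogonal sum of terms in which particle $i$ occupies $|\omega_a\rangle$, with amplitude $\sqrt{\sigma_a}$. On such a term, $h_*$ acts as $\omega_a+h_{N-1}$. By (9),

$$
\big\langle T\psi,(\varepsilon-h_*)^{-1}T\psi\big\rangle=\sum_a\sigma_aG_L(\omega_a)=(A\sigma)_L.
$$

By the resolvent identity, including $X$ changes this number by at most $2\|X\|\|T\psi\|^2/d^2$, and $\|T\psi\|^2=N|\sigma|$.

Let $E_L(\sigma)$ be the $j$-th eigenvalue of $H$ in $\mathcal H_L$. Combining (14) and (16), we find, for small $g$,

$$
E_L(\sigma)=L+g\varepsilon^N_L+g^2\big[(A\sigma)_L+r_L(\sigma)\big],\qquad
|r_L(\sigma)|\le C_0+1+C_1\eta|\sigma|, \tag{18}
$$

with $C_1=N^3/d^2$. The first equation defines $r_L$. It is continuous in $\sigma$ by the min-max principle.

### C. Cancelling the remainder

By (11), there is $\beta>0$ such that the compact set

$$
\Sigma=\sigma^*+A^{-1}[-\beta,\beta]^K
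$$

lies in the positive orthant. Let $\bar\sigma$ be the maximum of $|\sigma|$ on $\Sigma$. We make three choices, in this order:

1. Take $\eta$ so small that $\binom N2\eta\le d/2$ and $C_1\eta\bar\sigma\le\beta/2$.
2. Take $R\ge2(C_0+1)/\beta$.
3. Take $g$ so small that (18) holds on $R\Sigma$ for every $L\in S_N$.

For $p$ in the cube $Q=[-\beta R,\beta R]^K$, put $\sigma(p)=R\sigma^*+A^{-1}p\in R\Sigma$. By (18), $|r_L(\sigma(p))|\le\beta R$. Hence $p\mapsto-r(\sigma(p))$ maps $Q$ continuously into itself, and Brouwer's theorem provides a fixed point. At that point,

$$
(A\sigma)_L+r_L(\sigma)=RN\qquad\text{for every }L\in S_N.
$$

All the energies now differ from $L+g\varepsilon^N_L$ by the same constant $g^2RN$. Subtracting $g^2R$ times the identity from $k$ removes this constant, and gives the energies in (7).

To control the eigenvectors, let $\Psi$ be the normalized eigenvector belonging to $E_L(\sigma)$. The $\Pi^\perp$ component of its eigenvalue equation gives $\|\Pi^\perp\Psi\|=O(g)$. The $\Pi$ component then gives $(\Pi H\Pi-E_L)\Pi\Psi=O(g^2)$.

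The $j$-th eigenvalue of $\Pi H\Pi$ is isolated by a distance of order $g$. With a suitable phase, $\Psi$ is therefore within $O(g)$ of the $j$-th eigenvector of (15), which is within $O(g^{1/2})$ of $\psi$. Adding center-of-mass quanta preserves these distances. This completes the proof of Theorem 1. ∎

### D. Two consequences

First, the system need not be prepared in the dressed states $\Psi_{L,m}$. Let $H^{(1)}$ be the first-order Hamiltonian, with eigenvalue $L+m+g\varepsilon^N_L$ on $\psi_{L,m}$. For every normalized superposition $\phi$ of the original ladder states,

$$
\sup_{t\in\mathbb R}\big\|e^{-iHt}\phi-e^{-iH^{(1)}t}\phi\big\|\le2Cg^{1/2}. \tag{19}
$$

Indeed, the isometry $\mathcal U:\psi_{L,m}\mapsto\Psi_{L,m}$ intertwines the two evolutions. The differences $\Psi_{L,m}-\psi_{L,m}$ are mutually orthogonal, because they have different center-of-mass or internal angular momenta. Thus $\|\mathcal U-1\|\le Cg^{1/2}$, which gives (19). The first-order dynamics of [1] is then accurate uniformly for all times.

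Second, one stack can serve several particle numbers. If $V_2/V_0$ is irrational, the energies (10) for different $N$ are distinct as well. We may then label both the rows of $A$ and the auxiliary levels by pairs $(N,L)$ with $2\le N\le N_{\max}$. In (11), the entry in row $(N,L)$ is $N$. The proof goes through unchanged, and (7) holds for all these $N$ with a single matrix $k$.

In the contact case, the same conclusion follows after adding an irrational constant $\mu$ to every $V^{0a}$ and $V^{a0}$ with $a\ge1$. One includes the resulting term $\mu n(N-n)$ in $h_*$ and in (12). It shifts (10) by $-\mu(N-1)$ and so separates different $N$. This covers the coherent-like states of [1], truncated to $N\le N_{\max}$.

## IV. Exact ladders for scalar bosons

### A. Shaping the axial trap

The layers can be replaced by a potential along a third coordinate $s$. Consider the Schrödinger operator

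$$
H=H_0+\sum_i\Big(-\tfrac12\partial_{s_i}^2+U(s_i)\Big)+g\sum_{i<j}W(x_i-x_j,s_i-s_j). \tag{20}
$$

We take $W$ bounded, radial in $x$ and even in $s$, with $\overline W(s)=\sup_x|W(x,s)|$ integrable.

Start with any bounded axial potential $U_0$ on an interval $(s_0,0)$ with hard walls. Let $u_0$ be its normalized ground state, and shift $U_0$ so that the ground energy is zero. The effective planar interaction is

$$
V(x)=\iint W(x,s-s')\,u_0(s)^2u_0(s')^2\,ds\,ds'.
$$

**Theorem 2.** *Suppose this $V$ satisfies (3), and fix $N\ge2$. For every sufficiently small $g>0$, there is a static axial trap $U$ for which (20) has eigenstates obeying (7) and (19), with $u_0$ in place of layer $0$. On $(s_0,0)$, $U$ differs from $U_0$ by a constant of order $g^{3/2}$. The wall at $0$ is replaced by $N$ flat wells, separated from the main well and from each other by delta barriers.*

The proof is in Appendix B. Wide side wells make the auxiliary interactions small, and the barrier heights and well depths reproduce the matrix (13). The pair potential $W$ is not adjusted.

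### B. Staying in the plane

A smaller family can be made exact without leaving the plane.

**Proposition.** *Fix $N\ge2$, $V$ satisfying (3), and an annulus centered at the origin. For small $g$, there is a smooth radial function $u$ supported in the annulus, bounded uniformly in $g$, such that adding $g^2\sum_iu(x_i)$ to (1) gives eigenstates within $O(g)$ of $\psi_{L,0}$ with energies exactly $L+g\varepsilon^N_L$, for all $L\in S_N$.*

To prove this, let $\varphi_n\propto z^n$ be the LLL orbitals. The densities $|\varphi_n|^2$ are linearly independent on the annulus. We can therefore choose smooth radial $f_n$ supported there, with $\langle\varphi_{n'},f_n\varphi_{n'}\rangle=\delta_{nn'}$ for $n,n'\le N$. Put $u=\sum_{n\in S_N}p_nf_n$.

We now use the full sector of angular momentum $L$. By (5) and $\gamma>0$, center-of-mass excitations in this sector have first-order energies above $\varepsilon^N_L$, so this eigenvalue is still simple. The argument leading to (14), followed by first-order perturbation theory in $u$, gives

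$$
E_L=L+g\varepsilon^N_L+g^2\big[(\bar n\,p)_L+r_L(p)\big].
$$

Here $\bar n_{Ln}$ is the mean occupation of $\varphi_n$ in $\psi^N_L$. The function $r_L$ is continuous, and on any compact set of $p$ it is bounded by $C_0+1$ once $g$ is small.

The matrix $\bar n$ is triangular. Its diagonal is positive because $\psi^N_L$ contains the monomial $z_1^L$ (Appendix A). Brouwer's theorem on a large ball gives a solution of $p=-\bar n^{-1}r(p)$, which cancels the bracket. The eigenvector estimate follows as in section III C, since the perturbation of the rescaled matrix is now $O(g)$. ∎

This deformation couples the center of mass to the internal motion. Unlike Theorems 1 and 2, it gives no control of the states with $m>0$.

## V. One auxiliary layer for all particle numbers

The tuning above depends on $N$ and $g$. A single fixed layer already gains one order in time for every $N$.

**Theorem 3.** *Let $V$ satisfy (3), and take $K=1$ in (6), with interactions only in layer $0$. There is a matrix $k$, independent of $N$ and $g$, such that for every $N\ge2$ the ladder energies are*

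$$
L+m+\alpha_N(g)-\beta_N(g)L+O(g^3), \tag{21}
$$

*where $\beta_N(g)$ is a positive multiple of $g$ plus $O(g^2)$. Superpositions of the corresponding eigenstates are periodic in the rotating frame, up to a phase, with errors $O(g^3|t|)$. The error constants may depend on $N$.*

Take $k=\omega|\tilde1\rangle\langle\tilde1|$, with $\omega$ irrational, $|\omega|<1$, and

$$
|\tilde0\rangle=\cos\theta\,|0\rangle+\sin\theta\,|1\rangle,\qquad
|\tilde1\rangle=-\sin\theta\,|0\rangle+\cos\theta\,|1\rangle.
$$

At $g=0$, we have $H-M=\sum_i\kappa_i$ with $\kappa=2\nu+k$. Because $\omega$ is irrational, the kernel consists of LLL states with all particles in $|\tilde0\rangle$. In this section, $\Pi$ projects on this kernel.

The first-order Hamiltonian is $\cos^4\theta\,h_N$, and its ladder eigenvalue in $\mathcal H_L$ is simple. By analytic perturbation theory [16], the corresponding eigenvalue of $H$ is analytic in $g$, with second-order coefficient

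$$
-\sum_{P,P'}\big\langle\psi,\mathcal V_P\,\mathcal R\,\mathcal V_{P'}\psi\big\rangle,\qquad
\mathcal R=\Big(\sum_i\kappa_i\Big)^{-1}\Pi^\perp. \tag{22}
$$

The labels $P,P'$ run over pairs. A particle can be excited in the intermediate state only if it belongs to both pairs, so disjoint pairs do not contribute. The terms $P=P'$ give a two-body operator diagonal in the $P_m$. Only $m=0,2$ occur in $\psi$, so this contribution is an affine function of $L$, as in (5).

Pairs sharing one particle give $\sum_{i<j<l}F_{ijl}$. The three-body operator $F$ is independent of $N$. It acts only on relative coordinates, and commutes with rotations and permutations.

In the relative coordinates of any triple, $\psi^N_L$ has degree at most three. There is exactly one symmetric translation-invariant polynomial in three variables at each of the degrees $0,2,3$, and none at degree $1$. Let $F_0,F_2,F_3$ be the corresponding eigenvalues of $F$, and define

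$$
D(F)=2F_3-3F_2+F_0.
$$

If $D(F)=0$, then $F_{ijl}$ acts on $\psi^N_L$ as $F_0+\frac12(F_2-F_0)\ell_{ijl}$. Here $\ell_{ijl}=\frac23(\ell_{ij}+\ell_{jl}+\ell_{il})$ is the relative degree of the triple. Since $\sum\ell_{ijl}=N(N-2)L/3$, the coefficient (22) is then affine in $L$ for every $N$.

It remains to arrange $D(F)=0$. The shared particle is either in $|\tilde0\rangle$ and a higher Landau level, or in $|\tilde1\rangle$. Accordingly,

$$
F=\cos^8\theta\,F^{(0)}+\cos^6\theta\sin^2\theta\,F^{(1)}(\omega).
$$

The operator $F^{(0)}$ is the three-body term of the isolated gas (1), and is independent of $\omega$. As $\omega\to0$, the intermediate states with $\nu=0$ dominate $F^{(1)}$:

$$
F^{(1)}(\omega)=-\frac1\omega\Big(h_3^2-\sum_{i<j}\sum_mV_m^2P_m^{ij}\Big)+O(1).
$$

The functional $D$ vanishes on the two-body sum. From $\varepsilon^3_L=3V_0-3\gamma L$, we get $D(h_3^2)=54\gamma^2$. Therefore

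$$
D(F^{(1)})=-54\gamma^2/\omega+O(1).
$$

Choose a small irrational $\omega$ with the sign of $D(F^{(0)})$, or of either sign if that number vanishes. Then set

$$
\tan^2\theta=-D(F^{(0)})/D(F^{(1)})\ge0.
$$

This gives $D(F)=0$ and proves Theorem 3. ∎

The same notation shows that the isolated gas does need a correction. Take (2) with $n_{\max}=1$ and $N=3$. Let $r$ and $r_\perp$ be orthonormal Jacobi coordinates adapted to a pair, and let $a^\dagger$ and $b^\dagger$ create co-rotating and counter-rotating quanta.

The part of $V_P\psi^3_L$ outside the LLL is a multiple of $a_r^\dagger b_r^\dagger(a_{r_\perp}^\dagger)^L|\mathrm{vac}\rangle/\sqrt{L!}$. Its squared amplitude is $(1+2q^L)/3$, where $q=-1/2$ is the cosine of the rotation between Jacobi frames. The overlap of these unit vectors for two different pairs is

$$
q\left(q^{L+1}-\tfrac34Lq^{L-1}\right)=\tfrac14q^L(1-3L).
$$

There are six ordered choices of pairs, and the energy denominator is $2$. Hence $F^{(0)}_L=-\frac14(1+2q^L)q^L(1-3L)$, which equals $-\frac34,\frac{15}{32},-\frac3{16}$ for $L=0,2,3$. The true energies thus obey

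$$
2E_3-3E_2+E_0=-\frac{81}{32}g^2+O(g^3),
$$

and the ladder dephases at times of order $1/g^2$.

## VI. Discussion

We have shown that the time limit on the periodicity of ladder states can be removed. For each particle number, a static one-body term makes the first-order energy formula exact for the entire ladder, including all of its center-of-mass copies. The first-order evolution then remains accurate for all times. The proof requires no knowledge of the higher-order corrections beyond a bound and continuity. What makes them controllable is that different rungs share no removal energy.

The scope of the result should be kept in mind. Exact periodicity belongs to the tuned system, and the example in section V shows that the isolated gas does not in general keep its ladder. The allowed range of $g$ depends on $N$ and on the interaction. We have not proved estimates uniform in $N$, nor taken the zero-range limit of the regularization at fixed $g$. The auxiliary energies are chosen near the explicit values (10), while the exact tunneling amplitudes come from an existence argument.

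Two questions follow naturally. Theorem 3 gains one order with an $N$-independent stack, and it would be interesting to know whether such stacks can gain arbitrarily many. One may also ask whether the removal energies of the Anti-de Sitter ladders of [8] separate in the same way, which would open a route to exact periodicity in that setting.

## Appendix A: Uniqueness of the ladder states

We give a short proof of this known fact [6]. Let $\psi\ne0$ be symmetric, translation-invariant and homogeneous of degree $L\ge1$. Suppose it has degree at most two in each $z_i-z_j$, at fixed $z_i+z_j$ and fixed remaining variables. By (3), this is the condition for lying in the kernel of the sum in (5).

Let $z^\alpha$ be the lexicographically largest monomial of $\psi$, with coefficient $c_\alpha\ne0$. By symmetry, $\alpha_1\ge\alpha_2\ge\cdots$. We claim that $z^\alpha=z_1^L$.

Suppose $\alpha_2\ge2$, and put $n=\alpha_1+\alpha_2$. The coefficient of $z_3^{\alpha_3}\cdots z_N^{\alpha_N}$ in $\psi$ is a combination of $(z_1+z_2)^n$ and $z_1z_2(z_1+z_2)^{n-2}$. Its leading monomial is therefore $z_1^n$ or $z_1^{n-1}z_2$, a contradiction. Hence $\alpha=(\alpha_1,1,\dots,1,0,\dots,0)$, with some number $j\le N-1$ of ones after the first entry.

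Suppose $j\ge1$, and consider the coefficient of $z^\alpha/z_{j+1}$ in $\sum_i\partial_i\psi=0$. The terms with $i\le j$ come from monomials whose sorted exponents exceed $\alpha$, so they vanish. Each of the other $N-j$ terms contributes $c_\alpha$. This gives $(N-j)c_\alpha=0$, again a contradiction.

Thus every nonzero solution contains $z_1^L$, and the space of solutions has dimension at most one.

## Appendix B: Construction of the axial trap

Put $K=N$ and $s_b=(b-1)\Lambda$ for $b=1,\dots,K+1$. The wells are $I_a=(s_a,s_{a+1})$ for $a=0,\dots,K$, with hard walls at $s_0$ and $s_{K+1}$. For $a\ge1$, let $u_a$ be the positive normalized Dirichlet ground state of $I_a$. Take $u_0$ positive as well, and extend all $u_a$ by zero.

Since the supports are disjoint, the projection of $W$ on the $u_a$ has the form (6), with

$$
V^{ab}(x)=\iint W(x,s-s')\,u_a(s)^2u_b(s')^2\,ds\,ds'.
$$

For $a\ge1$ we have $u_a^2\le2/\Lambda$. Hence $\|V^{ab}\|\le(2/\Lambda)\int\overline W$ for $(a,b)\ne(0,0)$. Fix $\Lambda$ so large that this is at most the number $\eta$ chosen in section III C. That number depends only on $V$ and $N$.

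**The potential.** Let $\hat k=-\frac12\partial_s^2+U$, where $U=U_0+v_0$ on $I_0$ and $U=v_a-\pi^2/(2\Lambda^2)$ on the other wells. At $s_b$, for $b=1,\dots,K$, add the barrier $\delta(s-s_b)/(2\tau_b)$. Functions in the domain of $\hat k$ are continuous and obey

$$
f(s_b)=\tau_b\big[f'(s_b+)-f'(s_b-)\big]. \tag{B1}
$$

Let $p_{ab}$ be the jump of $u_a'$ at $s_b$. It is positive if $s_b$ is an endpoint of $I_a$, and zero otherwise. With $k(\sigma)$ from (13), choose

$$
\tau_b=-\frac{2k_{b-1,b}}{p_{b-1,b}\,p_{bb}}>0,\qquad
v_a=k_{aa}+\frac12\sum_b\tau_bp_{ab}^2. \tag{B2}
$$

These parameters are continuous in $\sigma$ and of order $g$. Moreover, $\tau_1$ and $v_0$ are $O(g^{3/2})$.

**The low-energy space.** As the $\tau_b$ decrease to zero at $v_a=0$, the quadratic forms increase to the form of the decoupled Dirichlet wells, and the eigenvalues converge. The limit has a $(K+1)$-fold zero eigenvalue followed by a gap. The $v_a$ are a perturbation of norm $O(g)$. Hence there is $c\in(0,2]$ such that, for small $g$, $\hat k$ has exactly $K+1$ eigenvalues below $c$. Let $\mathcal P$ be their spectral projector.

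Choose smooth functions $\phi_b$ with small disjoint supports, equal to one near $s_b$, and put

$$
\tilde u_a=u_a+\sum_b\tau_bp_{ab}\phi_b.
$$

These functions satisfy (B1). If $\mathcal D$ denotes $-\frac12\partial_s^2+U$ away from the barriers, then

$$
\hat k\tilde u_a=v_au_a+\sum_b\tau_bp_{ab}\mathcal D\phi_b.
$$

Integration by parts gives $\langle u_a,\mathcal D\phi_b\rangle=-\frac12p_{ab}+v_a\langle u_a,\phi_b\rangle$. Therefore, by (B2),

$$
\langle\tilde u_a,\hat k\tilde u_{a'}\rangle
=v_a\delta_{aa'}-\frac12\sum_b\tau_bp_{ab}p_{a'b}+O(g^2)
=k_{aa'}+O(g^2). \tag{B3}
$$

For $a=a'=0$, only $\tau_1$ and $v_0$ enter, and the error is $O(g^3)$.

We also have $\|(1-\mathcal P)\tilde u_a\|\le\|\hat k\tilde u_a\|/c$. This is $O(g)$ in general and $O(g^{3/2})$ for $a=0$. Apply Gram–Schmidt orthogonalization to the $\mathcal P\tilde u_a$, starting with $a=0$. The resulting orthonormal basis of the range of $\mathcal P$ satisfies

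$$
\chi_a=u_a+O(g),\qquad\chi_0=u_0+O(g^{3/2}).
$$

The projection changes (B3) by at most $\|\hat k\tilde u_a\|\|\hat k\tilde u_{a'}\|/c$. The orthogonalization mixes entries of size $O(g)$ with coefficients $O(g)$, and only rescales the $00$ entry. Consequently,

$$
\langle\chi_a,\hat k\chi_{a'}\rangle=k_{aa'}+O(g^2),\qquad
\langle\chi_0,\hat k\chi_0\rangle=O(g^3). \tag{B4}
$$

**Reduction to section III.** In $\mathcal H_L$, let $\Pi$ project on LLL states with every axial factor in the range of $\mathcal P$. It commutes with the noninteracting part of (20), which is at least $L+c-O(g)$ on the complement. Thus (14) holds with this $c$ and with $v=\binom N2\|W\|_\infty$.

Identify $\chi_a$ with $|a\rangle$. The projected interaction differs from $\mathcal V$ by $O(g)$ in norm, and by $O(g^{3/2})$ in the block where both particles occupy $\chi_0$. Together with (B4), this shows that $g^{-1}(\Pi H\Pi-L)$ equals (15) plus a matrix $\rho$ obeying (17). Hence (18) holds. The eigenvalues of (20) are continuous in $\sigma$, because its quadratic form is.

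The constant $C_0$ now depends on $\Lambda$, but $\Lambda$ was fixed before $R$ and $g$. The argument of section III C therefore applies unchanged, ending with the subtraction of $g^2R$ from $U$. Since $\chi_0=u_0+O(g^{3/2})$, the eigenvector bound in (7) also holds, and (19) follows as before. This proves Theorem 2. ∎
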